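\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title{Codimension one Fano distributions via affine cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Araujo, Corr\^ea and Massarenti that classify codimension one distributions of maximal index on weighted complete intersections, and on Grassmannians of lines and their linear sections. For complete intersections, the only cohomological input is that of the structure sheaf. For the Grassmannian of lines in $\p^4$, linear algebra replaces a computer calculation.
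\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A distribution on a complex projective manifold $X$ is called \emph{Fano} when its determinant is ample. Suppose that $\Pic(X)$ is generated by an ample line bundle $\sO_X(1)$, and write $\sO_X(-K_X)=\sO_X(\iota_X)$. A codimension one distribution is then the kernel of a section of $\Omega^1_X(t)$ without divisorial zeros, and its \emph{index} is $\iota_X-t$. Araujo, Corr\^ea and Massarenti \cite{ACM} showed that on complete intersections and on Grassmannians of lines the smallest possible twist is $t=2$. They classified the corresponding distributions by means of the following invariant.

\begin{Definition}
The \emph{class} $k(\omega)$ of a nonzero form $\omega\in H^0(X,\Omega^1_X(t))$ is the largest integer $k$ such that $\omega\wedge(d\omega)^k\neq0$. We write $D_k(X)\subseteq\p\big(H^0(X,\Omega^1_X(2))\big)$ for the locus of forms of class at most $k$.
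\end{Definition}

\begin{say}[Projective spaces]
A section $\omega$ of $\Omega^1_{\p^\ell}(2)$ amounts to the skew-symmetric form $d\omega$ on $\C^{\ell+1}$, whose rank is $2k(\omega)+2$ (see Section~\ref{section:P}). Hence the $D_k(\p^\ell)$ are the rank loci of skew-symmetric matrices, that is, the secant varieties of $\G(1,\ell)$.
\end{say}

Our purpose is to give simpler proofs of the two classification theorems of \cite{ACM}. The first one transfers the above picture to complete intersections.

\begin{thm}\label{thm:ci}
Let $\p=\p(a_0,\dots,a_N)$, with $a_0=\dots=a_\ell=1$ and $a_i\geq2$ for $i>\ell$, and let $\varphi=(z_0:\dots:z_\ell)\colon\p\dashrightarrow\p^\ell$. Let $X$ be a smooth complete intersection of hypersurfaces of degrees at least two, of dimension $n\geq2$, contained in the smooth locus of $\p$. Then:
\begin{enumerate}
\item $H^0(X,\Omega^1_X(t))=0$ for $t\leq1$.
\item The map $\varphi^*\colon H^0(\p^\ell,\Omega^1_{\p^\ell}(2))\to H^0(X,\Omega^1_X(2))$ is an isomorphism, and for $\omega\neq0$
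$$k(\varphi^*\omega)=\min\big\{k(\omega),\lfloor\tfrac{n-1}{2}\rfloor\big\}.$$
In particular, every nonzero section of $\Omega^1_X(2)$ has class at most $\lfloor\frac{\ell-1}{2}\rfloor$, and $\varphi^*$ induces isomorphisms $D_k(\p^\ell)\cong D_k(X)$ for $k<\lfloor\frac{n-1}{2}\rfloor$.
\end{enumerate}
\end{thm}

This contains \cite[Theorems 1.4 and 5.24]{ACM}; the hypotheses are compared in Remark~\ref{rem:hyp}. The second theorem contains \cite[Theorem 1.6]{ACM}, where the linear sections have dimension at least four.

\begin{thm}\label{thm:G}
Let $\G=\G(1,n)\subset\p^N$, $n\geq3$, be the Grassmannian of lines in its Pl\"ucker embedding. Let $P_i=H_1\cap\dots\cap H_i$ be an intersection of $i\geq0$ hyperplanes such that $X_i=\G\cap P_i$ is smooth of dimension $2(n-1)-i\geq2$. Then:
\begin{enumerate}
\item $H^0(X_i,\Omega^1_{X_i}(t))=0$ for $t\leq1$.
\item Restriction $r\colon H^0(P_i,\Omega^1_{P_i}(2))\to H^0(X_i,\Omega^1_{X_i}(2))$ is an isomorphism.
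\item For two consecutive such sections, restriction $H^0(X_{i-1},\Omega^1_{X_{i-1}}(2))\to H^0(X_i,\Omega^1_{X_i}(2))$ is onto, with kernel isomorphic to $H^0(X_i,\sO_{X_i}(1))$. The nonzero forms in the kernel are integrable, and come from the projections $P_{i-1}\dashrightarrow\p^1$ whose center lies in $H_i$.
\item Let $i=0$ and $0\neq\omega\in H^0(\p^N,\Omega^1_{\p^N}(2))$.
\begin{enumerate}
\item If $k(r(\omega))=0$, then $k(\omega)=0$.
\item If $n=4$ and $k(r(\omega))=1$, then $k(\omega)\in\{1,2\}$. When $k(\omega)=2$, the characteristic foliation, defined by $\omega\wedge(d\omega)^2$, is given by the projection $\p^9\dashrightarrow\p^5$ from a $\p^3$ contained in $\G$.
\end{enumerate}
\end{enumerate}
\end{thm}

In dimension at least three, the Picard group of these varieties is generated by $\sO(1)$, by the Lefschetz theorem. Part (1) of each theorem then shows that no nonzero section of $\Omega^1(2)$ vanishes along a divisor. So these sections, up to scaling, are exactly the distributions of maximal index.

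\begin{say}[Earlier proofs]
In \cite{ACM}, Theorem~\ref{thm:ci} is proved by two inductions along a chain of smooth complete intersections. They use Dolgachev's formulas for the cohomology of $\Omega^q_\p(t)$, Flenner's vanishing theorem for $\Omega^q_X(t)$, and separate arguments for equations of degree two, one of which rests on a lemma of Peternell and Wi\'sniewski and on Lefschetz theory. The later papers \cite{Fi,FKLM} build on that proof, and \cite[Section 2]{FKLM} observes that in ordinary projective space a suitable chain always exists.

We work instead on the punctured affine cone over $X$, whose conormal bundle is trivial. Every $1$-form on the cone lifts to a polynomial form, and Cartan's formula turns the lift into a projective form. If $\omega\wedge(d\omega)^k$ vanishes on the cone and $2k+1\leq n$, then it lies in the differential ideal of the equations. So does its derivative $(d\omega)^{k+1}$, which is constant and must therefore be zero. There is no chain, no special case for quadrics, and no need to know the cohomology of any $\Omega^q(t)$. The assertion about the differential ideal, Lemma~\ref{lem:koszul}, is a case of results of Vetter, Lebelt and Greuel \cite{Ve,Le,Gr} on the torsion of differentials (see also \cite{MV}). We prove it in full, using the Koszul complex familiar from that theory.

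The delicate part of Theorem~\ref{thm:G} is (4). In \cite{ACM}, (4a) is deduced from a classification theorem of Araujo and Druel for $n=4$. Benedetti, Faenzi and Muniz \cite[Theorem 4.3]{BFM} obtained it for all $n$ by representation theory. The only earlier proof of (4b) that we know is the one in \cite{ACM}, which combines a Maple computation with a study of the projections of $\G(1,4)$. We derive both statements from one observation of linear algebra, Lemma~\ref{lem:contract}, and keep from \cite{ACM} only the closing dimension count. For (1)--(3) we follow Wahl's approach to Gaussian maps through the conormal bundle \cite{Wa}, as presented and applied to sections of $\G$ by Farkas \cite[Section 3]{Fa}. In particular, (2) for $i=0$ is due to Wahl.
\end{say}

Section~\ref{section:cones} translates twisted forms into forms on cones, and Section~\ref{section:P} treats forms of weight at most two. Theorems~\ref{thm:ci} and~\ref{thm:G} are proved in Sections~\ref{section:ci} and~\ref{section:G}.

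\subsection*{Notation and Conventions}
Varieties and forms are algebraic over $\C$, and intersections are scheme-theoretic. Weighted projective spaces are well formed: any $N$ of the $N+1$ weights are coprime. The pullback of a form $\alpha$ to a subvariety $C$ is written $\alpha|_C$. References to \cite{ACM} follow the numbering of the arXiv version.

\section{Holomorphic distributions and cones}\label{section:cones}

This section recalls the standard description of twisted forms as homogeneous forms (see \cite{Jo} for projective space).

\begin{say}[The cone]
Let $\C^*$ act on $W=\C^{N+1}$ with weights $a_0,\dots,a_N$ as in Theorem~\ref{thm:ci}, and let $E=\sum a_iz_i\,\partial/\partial z_i$ be the Euler vector field. The smooth locus of $\p=(W\setminus\{0\})/\C^*$ is the open set over which the action is free. Let $X$ be a smooth projective variety contained in it, and $C\subset W\setminus\{0\}$ the preimage of $X$. Then $\pi\colon C\to X$ is a principal $\C^*$-bundle, and $H^p(C,\pi^*\sF)=\bigoplus_{t\in\Z}H^p(X,\sF(t))$ for every vector bundle $\sF$ on $X$. In the conormal sequence
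\begin{equation}\label{eq:conormal}
0\to N_C^\vee\to\sB\to\Omega^1_C\to0,
\end{equation}
the bundle $\sB=\Omega^1_W\otimes\sO_C$ is trivial, with basis $dz_0,\dots,dz_N$.
\end{say}

\begin{say}[Twisted forms]
Locally $C=U\times\C^*$ and $E=s\,\partial/\partial s$, where $U\subset X$ is open and $s$ is the coordinate on $\C^*$. The rule $\eta=s^t\eta_U$ identifies $H^0(X,\Omega^q_X(t))$ with the space of $q$-forms $\eta$ on $C$ of weight $t$ such that $i_E\eta=0$. For $q=1$ we have $\eta\wedge(d\eta)^k=s^{t(k+1)}\eta_U\wedge(d\eta_U)^k$, so the class may be computed on $C$. Finally, any form $\eta$ of weight $t$, on $C$ or on $W$, satisfies Cartan's formula
\begin{equation}\label{eq:cartan}
t\,\eta=i_E\,d\eta+d\,i_E\eta .
\end{equation}
\end{say}

\section{Weighted projective spaces}\label{section:P}

We keep the notation of Section~\ref{section:cones} and look at forms of weight at most two.

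\begin{say}[Class and rank; compare {\cite[Section 4]{ACM}}]\label{rank}
By \eqref{eq:cartan}, the formulas $\sigma=d\omega$ and $\omega=\frac12i_E\sigma$ are mutually inverse bijections between the forms $\omega\in H^0(\p^\ell,\Omega^1_{\p^\ell}(2))$ and the constant $2$-forms $\sigma$ in $dz_0,\dots,dz_\ell$. We regard both as forms on $W$, so that $\varphi^*\omega=\omega|_C$. We have
\begin{equation}\label{eq:rank}
d(\omega\wedge\sigma^k)=\sigma^{k+1},\qquad i_E\,\sigma^{k+1}=2(k+1)\,\omega\wedge\sigma^k .
\end{equation}
Hence, on $W$ as well as on $C$, the form $\omega\wedge\sigma^k$ vanishes if and only if $\sigma^{k+1}$ does. In particular, $\omega$ has class $k$ if and only if $\sigma$ has rank $2k+2$.
\end{say}

\begin{Lemma}\label{lem:lift}
Suppose that every regular function on $C$ is the restriction of a polynomial, and that $H^1(C,N_C^\vee)=0$. Then $H^0(X,\Omega^1_X(t))=0$ for $t\leq1$, and $\varphi^*\colon H^0(\p^\ell,\Omega^1_{\p^\ell}(2))\to H^0(X,\Omega^1_X(2))$ is surjective.
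\end{Lemma}

\begin{proof}
Let $\eta\in H^0(X,\Omega^1_X(t))$. By \eqref{eq:conormal}, $\eta=\alpha|_C$ for a polynomial $1$-form $\alpha$, which we may replace by its component of weight $t$. If $t\leq0$, then $\alpha=0$. In general, \eqref{eq:cartan} gives $t\eta=(i_E\,d\alpha)|_C$. For $t=1$ we have $d\alpha=0$, and for $t=2$ the form $d\alpha$ is a constant $2$-form in $dz_0,\dots,dz_\ell$.
\end{proof}

\section{Weighted complete intersections}\label{section:ci}

Throughout this section, $X=\{f_1=\dots=f_c=0\}$ is as in Theorem~\ref{thm:ci}. The bundle $N_C^\vee$ is trivial, with basis $df_1,\dots,df_c$. The ring $R=\C[z_0,\dots,z_N]/(f_1,\dots,f_c)$ is Cohen--Macaulay of dimension $n+1$, so its local cohomology at the origin vanishes in degrees at most $n$. In other words,
\begin{equation}\label{eq:CM}
H^0(C,\sO_C)=R,\qquad H^p(C,\sO_C)=0\quad\text{for }0<p<n.
\end{equation}
Let $J$ be the ideal generated by the $f_j$ and the $df_j$ in the algebra of polynomial forms on $W$. It is stable under $d$.

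\begin{Lemma}\label{lem:koszul}
If $\alpha$ is a polynomial $q$-form with $1\leq q\leq n$ and $\alpha|_C=0$, then $\alpha\in J$.
\end{Lemma}

\begin{proof}
The $q$-th exterior power of \eqref{eq:conormal} is the exact Koszul complex
$$0\to\sK_q\to\dots\to\sK_1\to\sK_0\to\Omega^q_C\to0,\qquad \sK_j=\Sym^jN_C^\vee\otimes{\textstyle\bigwedge^{q-j}}\sB,$$
in which $\sK_1\to\sK_0$ is the wedge product. (After splitting \eqref{eq:conormal} locally, exactness is the polynomial Poincar\'e lemma for $\Sym^\bullet N_C^\vee\otimes\bigwedge^\bullet N_C^\vee$.) Cut it into sequences $0\to\sZ_{j+1}\to\sK_j\to\sZ_j\to0$. Each $\sK_j$ is trivial, so \eqref{eq:CM} gives $H^{j-1}(C,\sK_j)=0$ for $2\leq j\leq q$. Therefore
$$H^1(C,\sZ_2)\hookrightarrow H^2(C,\sZ_3)\hookrightarrow\dots\hookrightarrow H^q(C,\sZ_{q+1})=0,$$
the last group being zero because $\sZ_{q+1}=0$. Thus the section of $\sZ_1=\ker(\sK_0\to\Omega^q_C)$ defined by $\alpha$ lifts to $\sK_1$. Since $H^0(C,\sO_C)=R$, this says that $\alpha\equiv\sum df_j\wedge\beta_j$ modulo $f_1,\dots,f_c$, for some polynomial forms $\beta_j$.
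\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
By \eqref{eq:CM}, Lemma~\ref{lem:lift} applies. It gives (1) and the surjectivity of $\varphi^*$.

Let $\omega$ and $\sigma=d\omega$ be as in Paragraph~\ref{rank}, and suppose that $(\omega\wedge\sigma^k)|_C=0$, where $2k+1\leq n$. By Lemma~\ref{lem:koszul}, $\omega\wedge\sigma^k\in J$. Differentiating, $\sigma^{k+1}\in J$. Now restrict to the subspace $z_{\ell+1}=\dots=z_N=0$. There each $f_j$ is an ordinary homogeneous polynomial of degree at least two, so every element of $J$ vanishes at the origin. As $\sigma^{k+1}$ is a constant form in $dz_0,\dots,dz_\ell$, it is zero. By \eqref{eq:rank}, $\omega\wedge\sigma^k=0$.

The case $k=0$ shows that $\varphi^*$ is injective. The general case gives the formula for the class, since forms of degree greater than $n$ vanish on $X$.
\end{proof}

\begin{Remark}\label{rem:hyp}
In \cite[Assumptions 5.16]{ACM} the degrees are at least two, $n\geq3$, all the intersections $\{f_1=\dots=f_j=0\}$ are smooth, and $\p$ has isolated singularities. Such an $X$ lies in the smooth locus of $\p$, as we require. Indeed, $X\cap\{z_i\neq0\}$ is the quotient of the affine complete intersection $Y=\{f_1=\dots=f_c=0,\ z_i=1\}$ by $\mu_{a_i}$, which acts freely outside a finite set. So $Y$ has isolated singularities, and is normal. By purity of the branch locus the quotient map is \'etale, and hence the action is free.

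Some conditions on the degrees and on $n$ are needed even in ordinary projective space: a linear equation destroys the injectivity in (2), and (1) fails for a conic.
\end{Remark}

\section{Grassmannians of lines and their linear sections}\label{section:G}

We turn to Theorem~\ref{thm:G}. Let $V=\C^{n+1}$, so that $\G\subset\p(\bigwedge^2V)$, and let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and quotient bundle. For $0\neq v\in V$ set $A_v=v\wedge V$, a subspace of dimension $n$. The tangent space to the cone over $\G$ at $u\wedge v$ is $A_u+A_v$. The quotient of $\bigwedge^2V$ by it is $\bigwedge^2(V/\langle u,v\rangle)$, so the conormal bundle of $\G$ is $N_\G^\vee=(\bigwedge^2\mathcal Q^\vee)(-1)$.

\begin{say}[Bott's theorem {\cite{Bo}, \cite[Section 4.1]{We}}]
Let $\lambda\in\Z^2$ and $\mu\in\Z^{n-1}$ be nonincreasing, and set $\gamma=(\lambda,\mu)+(n,n-1,\dots,0)$. Consider the bundle $\Sigma^\lambda\mathcal S^\vee\otimes\Sigma^\mu\mathcal Q^\vee$, where $\Sigma$ denotes Schur functors. If $\gamma$ has a repeated entry, the bundle has no cohomology. Otherwise it has exactly one nonzero cohomology group. This group is an irreducible $GL(V)$-module, and its degree is the number of pairs $j<j'$ with $\gamma_j<\gamma_{j'}$.
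\end{say}

\begin{Lemma}\label{lem:bott}
Let $\sF$ be $\sO_\G(t)$ or $N_\G^\vee(t)$, with $t\in\Z$. Then $H^p(X_i,\sF|_{X_i})=0$ for $0<p<\dim X_i$, and $H^0(\G,\sF)\to H^0(X_i,\sF|_{X_i})$ is surjective.
\end{Lemma}

\begin{proof}
For these bundles the first two entries of $\gamma$ are consecutive integers. The remaining ones are $n-2,\dots,0$ in the first case, and $n-1,\dots,0$ with $n-3$ omitted in the second. Two consecutive integers do not fit in a gap of either list. So if there is no repetition, they lie above or below the whole list, and the cohomology is in degree $0$ or $2(n-1)$. This settles $i=0$. The equations of the $H_j$ form a regular sequence on $\G$, and the general case follows from the sequences $0\to\sF(-1)|_{X_{j-1}}\to\sF|_{X_{j-1}}\to\sF|_{X_j}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G} (1)--(3)]
By the irreducibility in Bott's theorem, every section of $\sO_\G(t)$ is a polynomial, and every section of $N_\G^\vee(2)$ is the differential of a quadric containing $\G$. By Lemma~\ref{lem:bott}, all sections of these bundles over $X_i$ are restrictions of these. Moreover, $X_i$ spans $P_i$: the sequences in the last proof, with $\sF=\sO_\G(1)$, show that $h^0(X_i,\sO_{X_i}(1))=N+1-i$.

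By transversality, the conormal bundle of $X_i$ in $P_i$ is $N_\G^\vee|_{X_i}$. So Lemma~\ref{lem:lift} applies to $X_i\subset P_i$, giving (1) and the surjectivity of $r$. If $r(\omega)=0$, then $\omega$ is a section of $N_\G^\vee(2)|_{X_i}$. Hence there is a quadric $f$ such that the coefficients of $\omega-df$ vanish on $X_i$. They are linear forms on $P_i$, so $\omega=df$, and $2\omega=i_E\,d\omega=0$. This proves (2).

By (2), the map in (3) is the restriction of skew-symmetric forms to the hyperplane $\{h=0\}$, where $h$ is an equation of $H_i$. It is onto. Its kernel consists of the forms $h\,dg-g\,dh$, where $g$ is a linear form on $P_{i-1}$ taken modulo $h$, that is, an element of $H^0(X_i,\sO_{X_i}(1))$. Such a form defines the projection $(g:h)$.
\end{proof}

It remains to compare classes. From now on $W=\bigwedge^2V$, and $C$ is the cone over $\G$.

\begin{Lemma}\label{lem:skew}
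A nonzero skew-symmetric form $\tau$ on $W$ has nonzero restriction to $A_v$ for general $v$.
\end{Lemma}

\begin{proof}
Otherwise the $4$-linear form $\tau(v_1\wedge v_2,v_3\wedge v_4)$ vanishes whenever $v_1=v_3$. It then changes sign under the transpositions $(12)$, $(13)$ and $(34)$, so it is alternating. It is therefore invariant under the even permutation $(13)(24)$. Thus $\tau$ is also symmetric, and $\tau=0$.
\end{proof}

\begin{Lemma}\label{lem:contract}
Let $\theta$ be a constant $p$-form on $W$ with $p\geq2$ and $\theta|_C=0$. Then $\theta$ vanishes on every $p$-dimensional subspace $U\subset W$ such that $\dim(U\cap A_v)\geq p-2$ for some $v$.
\end{Lemma}

\begin{proof}
Let $w_1,\dots,w_{p-2}\in A_v$. For $u$ not proportional to $v$, the space $A_u+A_v$ is tangent to $C$, so the form $\tau=\theta(w_1,\dots,w_{p-2},\,\cdot\,,\,\cdot\,)$ vanishes on $A_u$. By Lemma~\ref{lem:skew}, $\tau=0$. Now take $w_1,\dots,w_{p-2}$ to be part of a basis of $U$.
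\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G} (4)]
Let $\sigma=d\omega$, and let $v\in V$ be general. By Lemma~\ref{lem:skew}, $\sigma|_{A_v}\neq0$.

(a) By Paragraph~\ref{rank}, $\sigma^2|_C=0$. Choose a plane in $A_v$ on which $\sigma$ is nondegenerate. If $\sigma$ had rank at least four, this plane would lie in a nondegenerate subspace $U$ of dimension four. Then $\sigma^2|_U\neq0$, contrary to Lemma~\ref{lem:contract}. So $\sigma$ has rank two, and $k(\omega)=0$.

(b) Here $\sigma^3|_C=0$ and $k(\omega)\geq1$. Suppose that $k(\omega)\geq2$. Then $\sigma$ has rank at least six, so its kernel $K\subset W\cong\C^{10}$ has dimension at most four.

We claim that $K\cap A_v\neq0$. If not, $A_v$ lies in a complement of $K$, which is a symplectic space of dimension at least six. As $\dim A_v=4$ and $\sigma|_{A_v}\neq0$, the radical of $\sigma|_{A_v}$ has dimension zero or two. In the first case, add to $A_v$ a nondegenerate plane orthogonal to it. In the second, add two vectors dual to a basis of the radical. Either way we obtain a nondegenerate subspace $U\supset A_v$ of dimension six. Then $\sigma^3|_U\neq0$, contrary to Lemma~\ref{lem:contract}.

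The claim says that the lines parametrized by $\p(K)\cap\G$ cover a dense subset of $\p^4$. Hence $\dim(\p(K)\cap\G)\geq3$, and $\p(K)$ is a $\p^3$ contained in $\G$. So $\sigma$ has rank six and $k(\omega)=2$. Finally, $\sigma^3$ is a volume form on $W/K$, and therefore $\omega\wedge(d\omega)^2=\frac16i_E\,\sigma^3$ defines the projection from $\p(K)$.
\end{proof}

\end{document}
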